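\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ze}{\zeta}
\newcommand{\tp}{^{\rm T}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Monomer correlations on a triangular lattice]
{Monomer-monomer correlations on a triangular lattice:
A short proof of the asymptotic formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Basor--Bleher asymptotic formulae for the
monomer-monomer correlation function $K_2(n)$ of the dimer model on a
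triangular lattice with weights $1,1,t$. The Wiener--Hopf factorization of the
$2\times2$ symbol is written in one line and checked by one matrix
multiplication. It shows that the two Hankel symbols in the
Borodin--Okounkov--Case--Geronimo formula are adjugates of each other. The
leading correction to $K_2(\infty)$ then becomes a sum over pairs of branch
points, which covers the subcritical case $0<t<\frac12$ and the supercritical
case $\frac12<t<1$ together. All constants are obtained in closed form. They
correct the amplitudes in the original preprint; in particular, $C_1=0$ in both
cases. The argument also covers the isotropic lattice, $t=1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper returns to a theorem of Basor and Bleher \cite{BB}, which builds on
work of Fendley, Moessner, and Sondhi \cite{FMS} and of Basor and Ehrhardt
\cite{BE}. Draw the triangular lattice as $\Z^2$ with one family of diagonals,
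and give horizontal, vertical, and diagonal dimers the weights $1$, $1$, and
$t>0$. Delete two sites that lie in neighboring rows, $n$ steps apart. The factor
by which this changes the partition function, in infinite volume, is the
monomer-monomer correlation function $K_2(n)$.

In \cite{FMS} this function was studied as a test of deconfinement in the quantum
dimer model of \cite{RK,MS}, and it was expressed as a determinant. Its limit
$K_2(\infty)$ was evaluated in \cite{BE}. The theorem of \cite{BB} describes the
approach to the limit. For $0<t<\frac12$,
\begin{equation}\label{sub}
K_2(n)=K_2(\infty)\Big[1-\frac{e^{-n/\xi}}{n}
\Big(C_1+C_2(-1)^n+\cO(n^{-1})\Big)\Big],
\end{equation}
and for $\frac12<t<1$,
\begin{equation}\label{super}
\begin{aligned}
K_2(n)=K_2(\infty)\Big[1-\frac{e^{-n/\xi}}{n}\Big(&C_1\cos(\omega n+\varphi_1)
+C_2(-1)^n\cos(\omega n+\varphi_2)\\
&+C_3+C_4(-1)^n+\cO(n^{-1})\Big)\Big].
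\end{aligned}
\end{equation}
Our aim is a short proof of both formulae, with explicit constants
(Theorems \ref{th_sub} and \ref{th_super}). It has five steps.
\begin{enumerate}
\item We take from \cite{FMS,BE} the same two inputs as \cite{BB}: the block
Toeplitz representation of $K_2(n)$ and the value of $K_2(\infty)$.
\item We pass to a Fredholm determinant by the block
Borodin--Okounkov--Case--Geronimo (BOCG) formula.
\item We write down the Wiener--Hopf factorization directly. In \cite{BB} it is a
product of ten elementary matrices, constructed one zero at a time by an
algorithm that the authors trace to McCoy and Wu.
\item We observe that one Hankel symbol is the adjugate of the other. Hence only
one sequence of Fourier coefficients $\al_k$ is needed, and only through the
numbers $\det\al_k$.
\item Each dominant branch point contributes a matrix of rank one to $\al_k$, so
$\det\al_k$ is a sum over pairs of such points. The two cases differ only in the
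list of points.
\end{enumerate}

Sections \ref{blockT} and \ref{BOCG} contain the first two steps, and Section
\ref{WH} the next two. In Section \ref{sub_case} we derive the sum over pairs and
read off \eqref{sub}. In Section \ref{super_case} we read off \eqref{super},
extend it to $t=1$, which was left open in \cite{BB}, and compare it with the
numerical data of \cite{FMS}. Three short appendices prove the BOCG formula, the
factorization, and the asymptotics of $\al_k$.

No result of \cite{BB} is used, but several ideas come from there: the plan of
combining the BOCG formula with an explicit factorization, the ansatz that one
factor is a scalar multiple of the reflected inverse of the other, and the use of
transposition to reverse the order of the factors. The saving comes from the
closed form in step (3) and the algebra in steps (4) and (5).

Our values of $\xi$ and $\omega$ agree with those of \cite{BB}. Our amplitudes do
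not agree with the ones printed in the October 2016 preprint, and the discrepancy
is discussed at the end of Section \ref{super_case}. All references to formulae
of \cite{BB} are to that preprint; we have not compared the constants with the
journal version.

\section{The correlation function as a block Toeplitz determinant}\label{blockT}

For a scalar or matrix function $g$ on the unit circle, let $g_k$ be its Fourier
coefficients, and put $\tilde g(z)=g(z^{-1})$ and
$T_n(g)=(g_{j-k})_{j,k=0}^{n-1}$. By \cite{FMS},
\begin{equation}\label{M}
K_2(n)=\tfrac12\sqrt{\det M_n}\,,
\end{equation}
where $M_n$ is an explicit $2n\times2n$ matrix whose entries are continuous in
$t>0$; they are listed in \cite[Section 1]{BE}. For $0<t<1$ it is proved in
\cite{BE} that $\det M_n=\det T_n(\phi^\circ)$, where, with $z=e^{ix}$ and
$W=\sqrt{t^2+\sin^2x+\sin^4x}$,
\begin{equation}\label{phi0}
\phi^\circ(z)=\frac1W
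\begin{pmatrix}
\dfrac{t\cos x+\sin^2x}{t-z^{-1}} & \sin x\\[2mm]
-\sin x & \dfrac{t\cos x+\sin^2x}{t-z}
\end{pmatrix},
\end{equation}
and that
\begin{equation}\label{Kinf}
K_2(\infty)=\lim_{n\to\infty}K_2(n)
=\frac12\sqrt{\frac{t}{2t(2+t^2)+(1+2t^2)\sqrt{2+t^2}}}\,.
\end{equation}
These are the only facts about the dimer model that we use.

Introduce the Laurent polynomials
\begin{equation}\label{polys}
u=\frac{z-z^{-1}}2,\qquad c=\frac{z+z^{-1}}2,\qquad
\ell=1-tz,\qquad p=z(tc-u^2).
\end{equation}
With $S=\operatorname{diag}(1,i)$, replace $\phi^\circ$ by the symmetric matrix
\begin{equation}\label{phi}
\phi=-S\phi^\circ S^{-1}=\frac1W
\begin{pmatrix} p/\ell & u\\ u & \tilde p/\tilde\ell\end{pmatrix}.
\end{equation}
This does not change $\det T_n$, since the matrix has even size. From
$c^2=1+u^2$ and $\ell\tilde\ell=1-2tc+t^2$ we get
\begin{equation}\label{key}
p\tilde p-u^2\ell\tilde\ell=t^2-u^2+u^4=W^2.
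\end{equation}

\section{The Borodin--Okounkov--Case--Geronimo formula}\label{BOCG}

The formula below is due to Geronimo and Case \cite{GC} and to Borodin and
Okounkov \cite{BO} for scalar symbols, and to Basor and Widom \cite{BW} for matrix
symbols. B\"ottcher's short proof \cite{Bot} is recalled in Appendix \ref{appA}.

Call a matrix function $g$ a \emph{plus function} if it is analytic and invertible
in a neighborhood of $|z|\le1$, and a \emph{minus function} if $\tilde g$ is a
plus function. Let $T(g)=(g_{j-k})_{j,k\ge0}$ and $H(g)=(g_{j+k+1})_{j,k\ge0}$.

\begin{theo}\label{th_bocg}
Let $\phi=\phi_+\phi_-=\psi_-\psi_+$, where $\phi_+,\psi_+$ are plus functions,
$\phi_-,\psi_-$ are minus functions, and $\det\phi_+(0)\det\phi_-(\infty)=1$. Put
\[
\al=\phi_-\psi_+^{-1},\qquad \be=\tilde\al^{-1},\qquad
\La_n=H(z^{-n}\al)H(z^{-n}\be).
\]
Then $\det(I-\La_0)\ne0$, and
$\det T_n(\phi)=\det(I-\La_n)/\det(I-\La_0)$ for $n\ge1$.
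\end{theo}

The coefficients of $\al$ and $\be$ decay exponentially, so $\La_n\to0$ in trace
norm. Therefore, once the symbol \eqref{phi} is factored as in the theorem,
\begin{equation}\label{fred}
K_2(n)=K_2(\infty)\sqrt{\det(I-\La_n)}\,.
\end{equation}

\section{Wiener--Hopf factorization in closed form}\label{WH}

We first factor $W^2$. Define $w_1,w_2$ in the half-strip $\Re w>0$,
$|\Im w|<\frac\pi2$ by
\begin{equation}\label{w}
\sinh w_1=\frac{\sqrt{1+2t}+\sqrt{1-2t}}2,\qquad
\sinh w_2=\frac{\sqrt{1+2t}-\sqrt{1-2t}}2,
\end{equation}
where $\sqrt{1-2t}=-i\sqrt{2t-1}$ if $t>\frac12$. Then $w_1>w_2>0$ for
$t<\frac12$, while $w_1=\overline{w_2}$ and $\Im w_2>0$ for $t>\frac12$. Put
\begin{equation}\label{f}
\eta_j=e^{w_j},\qquad r=|\eta_2|>1,\qquad
f(z)=\frac{(\eta_1^2-z^2)(\eta_2^2-z^2)}{4\eta_1\eta_2}\,.
\end{equation}
These are the $\eta_j$ and $f$ of \cite{BB}. Since $\sinh w_1\sinh w_2=t$ and
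$\sinh^2w_1+\sinh^2w_2=1$,
\begin{equation}\label{ff}
f\tilde f=(\sinh^2w_1-u^2)(\sinh^2w_2-u^2)=W^2,\qquad f(\pm1)=t=p(\pm1).
\end{equation}
The polynomial $f$ is real and even, $f(0)>0$, and $f$ has no zeros in $|z|<r$.
Let $h=\sqrt f$ be the branch in this disk with $h(0)>0$. It is even and has real
Taylor coefficients, so $W=h\tilde h$ on the unit circle.

\begin{theo}\label{th_factor}
Let $0<t<1$ and $y(z)=(z/2,\,1)\tp$. Define a $2\times2$ matrix by its columns:
\begin{equation}\label{Psi}
\Psi=\frac1h\left(\ell y,\ \frac{f\tilde y-py}{u}\right).
\end{equation}
Then $\Psi$ is analytic in $|z|<r$, $\det\Psi=\ell$, and
\begin{equation}\label{factor}
\phi=\phi_+\phi_-,\qquad \phi_+=\Psi^{-1},\qquad \phi_-=\tilde\Psi/\tilde\ell.
\end{equation}
\end{theo}

{\it Remark.} The formula comes from a single row operation. By \eqref{ff},
$(p-f)/u$ is a polynomial. In the matrix
$\left(\begin{smallmatrix}p&u\ell\tilde\ell\\ u&\tilde p\end{smallmatrix}\right)$,
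subtract this multiple of the second row from the first. The first row becomes
divisible by $f$, so the four zeros of $f$ come out together.

\medskip
As $\ell$ has no zeros in $|z|\le1$, the factors $\phi_+$ and $\phi_-$ are a plus
and a minus function, and $\det\phi_+(0)=\det\phi_-(\infty)=1$. As $\phi$ is
symmetric, Theorem \ref{th_bocg} applies with $\psi_\pm=\phi_\pm\tp$, and
\eqref{fred} holds. Write $\adj$ for the adjugate, so that $X\adj X=(\det X)I$.

\begin{cor}\label{cor}
For these factorizations, $\be=\adj\al$ and
\begin{equation}\label{alpha}
\al=\frac{p\tilde f\,yy\tp+f\big(\tilde p\,\tilde y\tilde y\tp
-\tilde f\,y\tilde y\tp-\tilde f\,\tilde yy\tp\big)}
{u^2\,\tilde\ell\,h\tilde h}\,.
\end{equation}
\end{cor}

Both statements are verified in Appendix \ref{appB}.

\section{Asymptotics of the correlation function.
Subcritical case, $0<t<\frac12$}\label{sub_case}

Up to formula \eqref{pairs}, the argument is the same in both cases. Let $Z$ be
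the set of zeros of $f$ on the circle $|z|=r$. They are simple, and
\[
Z=\{\pm\eta_2\}\quad\text{if }t<\tfrac12,\qquad
Z=\{\pm\eta_2,\pm\overline{\eta_2}\}\quad\text{if }t>\tfrac12.
\]
Put
\begin{equation}\label{gamma}
q=\frac{\sinh2w_2\,\sinh(w_1+w_2)}{\sinh(w_1-w_2)},\qquad
\ga_\pm=\sqrt q\;\frac{\pm t\cosh w_2-\sinh^2w_2}{(1\mp te^{-w_2})\sinh^2w_2},
\end{equation}
and define $\ga$ on $Z$ by $\ga(\pm\eta_2)=\ga_\pm$ and
$\ga(\pm\overline{\eta_2})=\overline{\ga_\pm}$. The sign of $\sqrt q$ is fixed in
Appendix \ref{appC} and does not affect the final formulae.

\begin{theo}\label{th_coef}
Let $0<t\le1$, $t\ne\frac12$, and let $\al_k$ be the Laurent coefficients of
\eqref{alpha} in the annulus $1<|z|<r$. As $k\to\infty$,
\begin{equation}\label{coef}
\al_k=\frac1{\sqrt{\pi k}}\sum_{\ze\in Z}\ga(\ze)\,\ze^{-k-1}\,y(\ze)y(\ze)\tp
+\cO(k^{-3/2}r^{-k}).
\end{equation}
\end{theo}

The proof is in Appendix \ref{appC}. For $t<1$ these $\al_k$ are the Fourier
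coefficients of $\al$. The adjugate is linear on $2\times2$ matrices, so
$\be_k=\adj\al_k$. Hence both Hankel factors of $\La_n$ have Hilbert--Schmidt norm
$\cO(r^{-n})$, the trace norm of $\La_n$ is $\cO(r^{-2n})$, and
\[
\Tr\La_n=\sum_{k\ge1}k\Tr(\al_{n+k}\adj\al_{n+k})=2\sum_{k\ge1}k\det\al_{n+k}.
\]
Since $\det(I-\La_n)=1-\Tr\La_n+\cO(r^{-4n})$, formula \eqref{fred} gives
\begin{equation}\label{trace}
\frac{K_2(n)}{K_2(\infty)}=1-\sum_{k\ge1}k\det\al_{n+k}+\cO(r^{-4n}).
\end{equation}

We have $\det(y(\ze),y(\ze'))=(\ze-\ze')/2$. The Cauchy--Binet formula, applied to
the sum of rank-one matrices in \eqref{coef}, therefore yields
\[
\det\al_k=\frac1{4\pi k}\sum_{\{\ze,\ze'\}}
\ga(\ze)\ga(\ze')(\ze-\ze')^2(\ze\ze')^{-k-1}+\cO(k^{-2}r^{-2k}),
\]
where the sum is over the two-element subsets of $Z$. Insert this in
\eqref{trace}, and use $\frac1{n+k}=\frac1n+\cO(\frac k{n^2})$ and
$\sum_{k\ge1}kx^{-k-1}=(x-1)^{-2}$ for $|x|>1$. The result is
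\begin{equation}\label{pairs}
\frac{K_2(n)}{K_2(\infty)}=1-\frac1{4\pi n}\sum_{\{\ze,\ze'\}}
\frac{\ga(\ze)\ga(\ze')}{(\ze\ze')^{n}}
\left(\frac{\ze-\ze'}{\ze\ze'-1}\right)^2+\cO(n^{-2}r^{-2n}).
\end{equation}

In either case, the pair $\{\eta_2,-\eta_2\}$ contributes
$-A(-\eta_2^2)^{-n}/n$ to the right-hand side, where
\begin{equation}\label{A}
A=\frac{\ga_+\ga_-}{4\pi\cosh^2w_2}
=-\frac{(\mu+t^2)\sinh(w_1+w_2)}
{\pi(1-t^2e^{-2w_2})\sinh2w_2\,\sinh(w_1-w_2)}\,.
\end{equation}
Here $\mu=\sinh^2w_1-\sinh^2w_2=\sqrt{1+2t}\sqrt{1-2t}$, and the second expression
follows from $t^2\cosh^2w_2-\sinh^4w_2=(\mu+t^2)\sinh^2w_2$. For $t<\frac12$ there
is no other pair, and we have proved the following.

\begin{theo}\label{th_sub}
For $0<t<\frac12$, formula \eqref{sub} holds as $n\to\infty$, with $K_2(\infty)$
given by \eqref{Kinf} and
\[
\xi=\frac1{2\ln\eta_2},\qquad C_1=0,\qquad C_2=A.
\]
\end{theo}

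By \eqref{A}, $C_2<0$, so $\xi$ is the exact correlation length. As $t\to0$ we
have $w_2\sim t$, and thus $\xi\sim1/(2t)$ and $C_2\sim-1/(2\pi t)$.

\section{Asymptotics of the correlation function.
Supercritical case, $\frac12<t\le1$}\label{super_case}

Write $w_2=s+i\theta$ and $\eta=\eta_2$. The six pairs in \eqref{pairs} fall into
three groups:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\{\ze,\ze'\} & \ze\ze' & \ga(\ze)\ga(\ze')
& \big(\frac{\ze-\ze'}{\ze\ze'-1}\big)^2\\ \hline
\{\eta,-\eta\}\text{ and its conjugate} & -e^{2s+2i\theta} & \ga_+\ga_-
& 1/\cosh^2w_2\\
\{\eta,\bar\eta\},\ \{-\eta,-\bar\eta\} & e^{2s} & |\ga_+|^2,\ |\ga_-|^2
& -\sin^2\theta/\sinh^2s\\
\{\eta,-\bar\eta\}\text{ and its conjugate} & -e^{2s} & \ga_+\overline{\ga_-}
& \cos^2\theta/\cosh^2s
\end{array}
\]
Conjugate pairs give complex conjugate terms. The three rows thus produce the
terms of \eqref{super} with $C_2$, $C_3$, and $C_4$, respectively.

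\begin{theo}\label{th_super}
For $\frac12<t\le1$, formula \eqref{super} holds as $n\to\infty$, with
$K_2(\infty)$ given by \eqref{Kinf} and
\begin{gather*}
\xi=\frac1{2s},\qquad \omega=2\theta,\qquad C_1=0,\qquad
C_2=2|A|,\qquad \varphi_2=-\arg A,\\
C_3=-\frac{(|\ga_+|^2+|\ga_-|^2)\sin^2\theta}{4\pi\sinh^2s},\qquad
C_4=\frac{\Re(\ga_+\overline{\ga_-})\cos^2\theta}{2\pi\cosh^2s}\,.
\end{gather*}
The phase $\varphi_1$ is arbitrary.
\end{theo}

\begin{proof}
Only $t=1$ remains. For $t$ near $1$, $t\le1$, compute the $\al_k$ by integrating
\eqref{alpha} over a fixed circle $|z|=\rho$ with $1<\rho<r|_{t=1}$. They are
continuous in $t$ and are $\cO(\rho^{-k})$ uniformly in $t$. So the operator
$\La_n$, formed from $\al_k$ and $\be_k=\adj\al_k$, is continuous in trace norm as
$t\uparrow1$. The right-hand sides of \eqref{M} and \eqref{Kinf} are continuous
too. Hence \eqref{fred} holds at $t=1$, and the derivation of \eqref{pairs}
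applies unchanged.
\end{proof}

{\it The constants at $t=1$.} Here $\sinh w_2=e^{i\pi/6}$. Formula \eqref{key} at
$z=\pm\eta$ gives $\ga_\pm^2=\mp q\eta/\sinh^2w_2$, so $C_4=0$. Numerically,
\begin{gather*}
K_2(\infty)\approx0.149429,\qquad \xi\approx0.60136,\qquad \omega\approx0.74947,\\
C_2\approx2.0730,\qquad \varphi_2\approx-2.7309,\qquad C_3\approx-0.5555.
\end{gather*}
As a check, which is not part of the proof, we compare
$ne^{n/\xi}(1-K_2(n)/K_2(\infty))$, computed from \cite[Table III]{FMS}, with its
leading term $C_2(-1)^n\cos(\omega n+\varphi_2)+C_3$. The two should differ by
$\cO(n^{-1})$.
\[
\begin{array}{c|rrrrrr}
n & 10 & 11 & 12 & 13 & 14 & 15\\ \hline
\text{from \cite{FMS}} & -0.14 & -2.14 & 1.57 & -2.08 & -0.29 & 0.58\\
\text{leading term} & -0.45 & -2.04 & 1.52 & -2.10 & -0.36 & 0.71
\end{array}
\]

{\it Comparison with \cite{BB}.} We have normalized the constants as in the
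abstract of \cite{BB}. The values listed there for $t\to1$ would make every entry
in the last row larger than $16$. One source of the discrepancy is that the matrix
factors of $\be$ in \cite[(C.25)]{BB} appear in the opposite order in
\cite[(C.27)]{BB}. With the order of (C.25), each product entering $C_1$ contains
a singular matrix next to its adjugate, so $C_1$ vanishes in that calculation as
well. In \eqref{pairs} the same fact appears as the absence of terms with
$\ze=\ze'$.

\appendix

\section{Proof of Theorem \ref{th_bocg}}\label{appA}

We follow \cite{Bot}. In the standard identity
$T(ab)=T(a)T(b)+H(a)H(\tilde b)$, the last term vanishes if $a$ is a minus
function or $b$ is a plus function. Since $\al=\phi_-\psi_+^{-1}$ and
$\al^{-1}=\psi_-^{-1}\phi_+$, the operator $L=I-\La_0$ satisfies
\[
L=T(\al)T(\al^{-1})=T(\phi_-)T(\psi_+)^{-1}T(\psi_-)^{-1}T(\phi_+)
=T(\phi_-)T(\phi)^{-1}T(\phi_+).
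\]
Thus $L$ is invertible and $T(\phi)=T(\phi_+)L^{-1}T(\phi_-)$. Let $P$ be the
projection onto the first $n$ blocks, and $Q=I-P$. As $T(\phi_+)$ is block lower
triangular and $T(\phi_-)$ is block upper triangular,
\[
T_n(\phi)=T_n(\phi_+)\,(PL^{-1}P)\,T_n(\phi_-),\qquad
\det T_n(\phi)=\det(PL^{-1}P).
\]
Determinants of compressions are taken on the range of the projection. Taking
determinants in $L(L^{-1}P+Q)=P+LQ$ gives $\det L\,\det(PL^{-1}P)=\det(QLQ)$.
Finally, $Q\La_0Q$ is $\La_n$ with both indices shifted by $n$. \qed

\section{Proof of Theorem \ref{th_factor} and Corollary \ref{cor}}\label{appB}

The vector $z(f\tilde y-py)$ is a polynomial. It vanishes at $z=\pm1$, where
$y=\tilde y$ and $f=p$. Since $u=(z^2-1)/(2z)$, the vector $(f\tilde y-py)/u$ is a
polynomial, and $\Psi$ is analytic in $|z|<r$. From $\det(y,\tilde y)=u$ we get
$\det\Psi=\ell$.

By \eqref{key} and \eqref{ff}, $u^2\ell\tilde\ell-p\tilde p=-f\tilde f$. Using this,
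$W=h\tilde h$, and $\tilde u=-u$, we find
\[
\Psi\phi=\frac1{f\tilde h}\left(f\tilde y,\
\frac{(u^2\ell\tilde\ell-p\tilde p)y+f\tilde p\,\tilde y}{u\tilde\ell}\right)
=\frac1{\tilde\ell\,\tilde h}\left(\tilde\ell\tilde y,\
\frac{\tilde p\tilde y-\tilde fy}{u}\right)=\frac{\tilde\Psi}{\tilde\ell}\,.
\]
This proves the theorem.

For the corollary, $\al=\phi_-(\phi_+\tp)^{-1}=\tilde\Psi\Psi\tp/\tilde\ell$, that
is,
\[
\al=\frac{u^2\ell\tilde\ell\,\tilde yy\tp
+(\tilde p\tilde y-\tilde fy)(f\tilde y-py)\tp}{u^2\,\tilde\ell\,h\tilde h}\,.
\]
Expanding and using the same identity gives \eqref{alpha}. In particular, $\al$ is
symmetric. Also $\det\al=\ell/\tilde\ell$. Hence
\[
\tilde\al=\frac{\Psi\tilde\Psi\tp}{\ell}=\frac{\tilde\ell}{\ell}\,\al\tp
=\frac{\al}{\det\al},
\qquad\text{so}\qquad \be=\tilde\al^{-1}=\adj\al. \qed
\]

\section{Proof of Theorem \ref{th_coef}}\label{appC}

This is the usual contour argument for square-root singularities; see, for
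example, \cite[Chapter VI]{FS}. Choose $R>r$ so that $f$ has no zeros in
$r<|z|\le R$. Then $h$ continues analytically to the disk $|z|\le R$ slit radially
outward from the points of $Z$. By \eqref{alpha}, $h\al$ is analytic in
$1<|z|<\infty$. So near the slit from $\ze$,
\[
\al(z)=(1-z/\ze)^{-1/2}B_\ze(z),
\]
with the principal branch and with $B_\ze$ analytic in a neighborhood of the slit.
Push the contour in $\al_k=\frac1{2\pi i}\oint\al(z)z^{-k-1}dz$ out to $|z|=R$,
and put $z=\ze e^x$ on the slits. This gives
\begin{equation}\label{slit}
\begin{aligned}
\al_k&=\sum_{\ze\in Z}\frac{\ze^{-k}}\pi\int_0^{\ln(R/r)}
\frac{B_\ze(\ze e^x)}{\sqrt{e^x-1}}\,e^{-kx}\,dx+\cO(R^{-k})\\
&=\sum_{\ze\in Z}\frac{\ze^{-k}B_\ze(\ze)}{\sqrt{\pi k}}+\cO(k^{-3/2}r^{-k}),
\end{aligned}
\end{equation}
because the fraction under the integral is $x^{-1/2}(B_\ze(\ze)+\cO(x))$.

Since $f(\ze)=0$, only the first term of \eqref{alpha} contributes to
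$B_\ze(\ze)$:
\[
B_\ze(\ze)=\ze\,g(\ze)\left.\frac{tc-u^2}{u^2\tilde\ell}\,yy\tp\right|_{z=\ze},
\qquad
g(\ze)=\lim_{\lambda\uparrow1}\sqrt{1-\lambda}\;
\frac{\tilde h(\lambda\ze)}{h(\lambda\ze)}\,.
\]
As $h$ is even and has real Taylor coefficients, $g(-\ze)=g(\ze)$ and
$g(\bar\ze)=\overline{g(\ze)}$. By \eqref{f},
\[
g(\eta_2)^2=\frac{(1-\eta_2^{-4})(1-\eta_1^{-2}\eta_2^{-2})}
{2(1-\eta_2^2\eta_1^{-2})}=\eta_2^{-4}q.
\]
Take $\sqrt q=\eta_2^2g(\eta_2)$. At $z=\pm\eta_2$ we have $u=\pm\sinh w_2$,
$c=\pm\cosh w_2$, and $\tilde\ell=1\mp te^{-w_2}$. Therefore
$B_\ze(\ze)=\ga(\ze)\ze^{-1}y(\ze)y(\ze)\tp$ for $\ze=\pm\eta_2$, and by
conjugation for every $\ze\in Z$. Now \eqref{slit} is \eqref{coef}. \qed

\end{document}
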